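\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,230mm},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbf R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\def\osc{\operatorname{osc}}

\title{\bf Quadratic and ergodic BSDEs and hypoelliptic PDEs\\ in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
We study backward stochastic differential equations (BSDEs) on infinite horizon, with quadratic growth in $Z$, when the state is an infinite dimensional process driven by finitely many Brownian motions. The usual alternative, a dissipative drift or a non-degenerate noise, is replaced by a qualitative H\"ormander type condition. We prove a gradient estimate which is uniform in the horizon. It yields a unique differentiable mild solution of the associated elliptic equation, however small the monotonicity constant. For generators which are either concave and coercive or Lipschitz in $Z$, we then solve the ergodic equation and prove the convergence of the discounted and finite horizon problems, gradients included. The results apply to the two dimensional Navier--Stokes equations forced on four Fourier modes, for which we obtain an optimal ergodic feedback.

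\section{Introduction}

Let $X$ be the solution, in a Hilbert space $H$, of
\begin{equation}\label{sde}
dX_t=(AX_t+b(X_t))\,dt+\sigma\,dW_t,\qquad X_0=x,
\end{equation}
where $W$ is a Brownian motion in $\R^d$. We are interested in the BSDE
\begin{equation}\label{bsde}
Y_t=Y_T+\int_t^TF(X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T<\infty,
\end{equation}
where $F$ grows quadratically in $z$ and decreases in $y$ at a rate $\lambda>0$. We also study its ergodic counterpart, in which the generator is $F(x,z)-\Lambda$ and the constant $\Lambda$ is an unknown. If $\cL$ is the generator of $X$, the corresponding PDEs are
\begin{align}
\cL v(x)+F(x,v(x),\nabla v(x)\sigma)&=0,\label{pde}\\
\cL v(x)+F(x,\nabla v(x)\sigma)&=\Lambda.\label{epde}
\end{align}

Equation (\ref{bsde}) has a unique bounded solution for every $\lambda>0$, see \cite{BH,BC}. The difficulty is the differentiability of $v(x)=Y_0$, which is needed to solve (\ref{pde}) and to write a feedback law. Fuhrman and Tessitore \cite{FT} obtain it for large $\lambda$. For arbitrary $\lambda$, Hu and Tessitore \cite{HT} assume that the drift is dissipative or that the noise is non-degenerate. Briand and Confortola \cite{BC}, whose paper is our starting point, treat quadratic generators in the dissipative case.

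The same alternative governs the ergodic theory. Equation (\ref{epde}) is solved under strict dissipativity in \cite{FHT09}, and with an invertible noise in \cite{DHT}. The large time behaviour in the second case is described in \cite{HMR}. Later work allows multiplicative degenerate noise \cite{GT} or superquadratic generators \cite{JL}, again under conditions of dissipative type.

Neither condition holds for a fluid which is randomly stirred at a few large scales. Hairer and Mattingly \cite{HM06,HM08} proved that the two dimensional Navier--Stokes equations are nevertheless exponentially mixing, because the nonlinearity spreads the noise to all modes. Their argument rests on anticipating variations of the Brownian path. It does not transfer directly to a BSDE, whose linearization involves a change of probability with drift $\nabla_zF(X,Y,Z)$, and no regularity of $Z$ is known beforehand. For these equations, finite horizon Bellman equations are solved in \cite{DD}, with noise on all modes, and in the viscosity sense in \cite{GSS}. In the hypoelliptic case, the closest result known to us is that of Nersesyan, Peng and Xu \cite{NPX} on Feynman--Kac semigroups. It corresponds to $F=f(x)-|z|^2/2$, for which $e^{-v}$ solves a linear equation.

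We treat the nonlinear problem. The non-degeneracy we require is only that the Malliavin derivative of $X_t$ has dense range almost surely. Theorem \ref{gradient} is a gradient estimate which does not depend on the horizon. It gives a unique differentiable solution of (\ref{pde}) for every $\lambda>0$, without convexity of $F$ (Theorem \ref{elliptic}). If moreover $X$ is irreducible, and $F$ is concave and coercive or else Lipschitz in $z$, then (\ref{epde}) has a unique solution, up to constants, and it is the limit of the discounted and finite horizon problems (Theorem \ref{ergodic}). We obtain no rate of convergence.

The main idea is to integrate by parts only on short time intervals where $\int|Z|^2ds$ is small. There the linearizing probability is close to $\P$, so its density need not be differentiated. Most intervals are of this kind, and we reach them by averaging in time. The paths on which $\int|Z|^2ds$ is large are absorbed by a weight built from the solution itself. The integration by parts with a small remainder is due to \cite{HM06}. That a dense range can replace quantitative bounds was observed, for bounded noises, in \cite{KNS}. The linearization by BMO martingales comes from \cite{BC}.

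As an application we minimize the long run average cost of a system controlled through the forced directions. The optimal value is $\Lambda$, and it is attained by a feedback in $\nabla v\,\sigma$. As in \cite{BC}, the closed loop equation is solved in the weak sense.

Section 2 fixes the notations and Section 3 describes the forward equation. The gradient estimate is proved in Section 4. Sections 5 and 6 deal with (\ref{pde}) and (\ref{epde}), and Section 7 with the control problem.

\section{Notations}

The space $H$ is real and separable, $\sigma\in L(\R^d,H)$, and $|\cdot|$ denotes the norm of a vector or of an operator. We work on $\Omega=C_0([0,\infty);\R^d)$ with the Wiener measure $\P$, the canonical process $W$ and its augmented filtration $(\cF_t)$. The letters $c,C$ stand for positive constants which may change from line to line.

A real function $f$ is of class $\cG^1$ if it is continuous and G\^ateaux differentiable, and $(x,\xi)\mapsto\nabla f(x)\xi$ is continuous. We regard $\nabla f(x)\sigma$ as a vector of $\R^d$. A function on $H$, or a family of functions, is \emph{moderate} if for every $\theta>0$ it is bounded by $C_\theta e^{\theta|x|^2}$. We denote by $\cC$ the set of $v\in\cG^1$ such that $\nabla v$ is moderate and $|v(x)|\le\theta|x|^2+C_\theta$ for every $\theta>0$.

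For a progressive process $\beta$ in $\R^d$ we set
$$\Gamma_t(\beta)=\exp\Big(\int_0^t\beta_s\,dW_s-\frac12\int_0^t|\beta_s|^2ds\Big).$$
When this is a martingale, the \emph{probability with drift $\beta$} is $\Q=\Gamma_t(\beta)\P$ on each $\cF_t$. Then $\widetilde W=W-\int\beta\,ds$ is a $\Q$-Brownian motion.

We use the following facts \cite{Kob,Kaz}. On a finite horizon, a BSDE with bounded terminal value and continuous generator bounded by $C(1+|y|+|z|^2)$ has a solution with $Y$ bounded. For such a solution $\int Z\,dW$ is a BMO martingale, whose norm is controlled by $C$, the horizon and $\|Y\|_\infty$. If $\int\beta\,dW$ is BMO, then $\Gamma(\beta)$ is a martingale bounded in $L^p$ for some $p>1$, and $\int|\beta|^2ds$ has moments of all orders. The exponent $p$ and these bounds depend only on the BMO norm.

\section{The forward equation}

The map $b$ need not be defined on the whole of $H$. We only use the following properties of (\ref{sde}).

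\begin{hyp}\label{A1}\
\begin{enumerate}
\item[(i)] Equation (\ref{sde}) has a solution $X^x(\omega)$ for every $x\in H$ and $\omega\in\Omega$, and these solutions form a non-anticipating, time homogeneous flow. For each $T$, the map $(x,\omega)\mapsto X^x(\omega)$ is continuously Fr\'echet differentiable from $H\times C_0([0,T];\R^d)$ to $C([0,T];H)$. The derivative $J_{s,t}$ of the flow between $s$ and $t$ along $X^x$ is strongly continuous in $(s,t)$, and compact for $s<t$. We write $J_t=J_{0,t}$. The derivative of $X_t^x$ in the direction $\int_0^\cdot k_s\,ds$ is
$$\cA_tk=\int_0^tJ_{s,t}\,\sigma k_s\,ds,\qquad k\in L^2(0,t;\R^d).$$
\item[(ii)] There is a function $U:H\to[0,\infty]$ with compact sublevel sets such that $|x|^2\le CU(x)$ and, almost surely, for $s\le t$,
$$|X_t|^2+\int_s^tU(X_r)\,dr\le|X_s|^2+C(t-s)+2\int_s^t\langle X_r,\sigma\,dW_r\rangle.$$
\item[(iii)] For every $\theta>0$, $\ |J_{s,t}|\le\exp\big(\theta\int_s^tU(X_r)\,dr+C_\theta(t-s)\big)$.
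\item[(iv)] For every $x\in H$ and $t>0$, the range of $\cA_t$ is almost surely dense in $H$.
\end{enumerate}
\end{hyp}

The next condition is needed only in Sections 6 and 7.

\begin{hyp}\label{A2}
For every $R>0$ and every nonempty open set $O\subset H$, we have $\inf_{|x|\le R}\P(X_t^x\in O)>0$ for all sufficiently large $t$.
\end{hyp}

\begin{rem}
Condition (iv) cannot be dropped. Take $H=\R$, $\sigma=0$ and the drift $x-x^3$, so that (i)--(iii) hold with $U=x^2$. Let $F=f(x)-\lambda y$, with $f$ smooth, $0\le f\le1$, $f(0)=0$ and $f=1$ on $[1/2,\infty)$. Then $v(0)=0$ and $v(x)\ge cx^\lambda$ for small $x>0$. Thus $v$ is not differentiable when $\lambda<1$.
\end{rem}

Our main example is the Navier--Stokes system in vorticity form. Let $H$ be the space of $L^2$ functions with zero mean on $\R^2/(2\pi\mathbf Z)^2$, let $\mathcal Vx$ be the divergence free field with zero mean and curl $x$, and let $(e_k)_{k\in\mathbf Z^2\setminus\{0\}}$ be the real Fourier basis. Consider
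\begin{equation}\label{NS}
dX_t=(\nu\Delta X_t-\mathcal VX_t\cdot\nabla X_t)\,dt+\sum_{k\in\mathcal Z}q_ke_k\,dW_t^k,\qquad \nu>0,\quad q_k\ne0.
\end{equation}

\begin{prop}\label{NSprop}
Suppose that $\mathcal Z$ is finite and symmetric, generates the group $\mathbf Z^2$, and contains two vectors of different lengths; for instance $\mathcal Z=\{\pm(1,0),\pm(1,1)\}$. Then (\ref{NS}) satisfies Assumptions \ref{A1} and \ref{A2}.
\end{prop}

\begin{proof}
The differentiability in (i) is classical. It follows from the implicit function theorem applied to $X-\sigma\omega$ in $\mathcal X=L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. It\^o's formula gives (ii) with $U(x)=2\nu|\nabla x|^2$. For $\xi_t=J_{s,t}\xi$, the Ladyzhenskaya inequality gives
$$\frac12\frac d{dt}|\xi_t|^2+\nu|\nabla\xi_t|^2\le C|\nabla X_t|\,|\xi_t|^{3/2}|\nabla\xi_t|^{1/2}\le\nu|\nabla\xi_t|^2+C|\nabla X_t|^{4/3}|\xi_t|^2,$$
whence (iii). It also gives $|J_t\xi|^2\le C(t,x,\omega)\int_0^t|J_s\xi|^2ds$. Since $\mathcal X$ embeds compactly in $L^2(0,T;H)$, the operator $J_t$ is compact.

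Mattingly and Pardoux \cite[Section 3]{MP} proved that, almost surely, the kernel of the Malliavin matrix $\cA_t\cA_t^*$ is orthogonal to all the modes generated from $\mathcal Z$ by the nonlinearity. Under our condition on $\mathcal Z$ every mode is generated \cite[Section 4]{HM06}. This is (iv).

Under the same condition, (\ref{NS}) is approximately controllable in $H$ \cite{AS,GHM}. In particular, given $O$, there are $t_0$ and a path $\omega$ with $X^0_{t_0}(\omega)\in O$. By continuity, and because $\P$ has full support, $\inf_{|x|\le r}\P(X^x_{t_0}\in O)>0$ for some $r>0$. Next, as long as $|\omega|\le\eps$ with $\eps$ small, $\bar X=X-\sigma\omega$ satisfies $\frac d{dt}|\bar X|^2\le-\nu|\bar X|^2+C\eps^2$. Hence $\inf_{|x|\le R}\P(|X_t^x|\le r)>0$ for all large $t$. The Markov property gives Assumption \ref{A2}.
\end{proof}

From now on Assumption \ref{A1} is in force.

\begin{lemme}\label{moments}
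Let $\Q$ have a drift bounded by $K$. There are $\theta_*,c,C>0$, depending only on $K$ and on (\ref{sde}), such that for $\theta\le\theta_*$
$$\E^\Q\exp\Big(\theta\sup_{s\le t}\Big[|X_s|^2+\frac12\int_0^sU(X_r)\,dr\Big]\Big)\le2e^{\theta(|x|^2+Ct)},\qquad \E^\Q|X_t|^2\le e^{-ct}|x|^2+C.$$
In particular, for all $q$, $t$ and moderate $f$, the $q$-th moments of $\sup_{r\le s\le t}|J_{r,s}|$ and of $\sup_{s\le t}|f(X_s)|$ are moderate functions of $x$.
\end{lemme}

\begin{proof}
Put $N=2\int\langle X,\sigma\,d\widetilde W\rangle$, so that $d\langle N\rangle\le CU(X)\,ds$. By (ii), the bracket is at most $|x|^2+Cs+N_s-c\langle N\rangle_s$, and $\Q(\sup_s(N_s-c\langle N\rangle_s)>r)\le e^{-2cr}$. This gives the first bound. The second follows from (ii) and Gronwall's lemma, and the last assertion from (iii).
\end{proof}

Let $\mathcal S_h$ be the set of finite sums $k=\sum f_ik^i$, where $k^i\in L^2(0,h;\R^d)$ is deterministic and $f_i$ is a smooth function, bounded with its derivatives, of finitely many values $W_s$, $s\le h$. The Skorokhod integral $\delta(k)$ has moments of all orders. If $f\in\cG^1$ has a moderate gradient, Gaussian integration by parts gives
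\begin{equation}\label{ibp}
\E[\nabla f(X_h)\cA_hk]=\E[f(X_h)\delta(k)].
\end{equation}

\begin{lemme}\label{smoothing}
Let $\cK\subset H$ be compact and $h,\eps>0$. There is a finite subset of $\mathcal S_h$ with the following property. For every $x\in\cK$ and $|\xi|\le1$, it contains an element $k$ such that, for all $f\in\cG^1$ with moderate gradient,
$$\big|\E[\nabla f(X_h^x)J_h\xi]-\E[f(X_h^x)\delta(k)]\big|\le\eps\,\big(\E|\nabla f(X_h^x)|^2\big)^{1/2}.$$
\end{lemme}

\begin{proof}
By (\ref{ibp}) it suffices to ensure that $\E|J_h\xi-\cA_hk|^2\le\eps^2$. Fix $x$. If $G\in L^2(\cF_h;H)$ is orthogonal to $\cA_h\mathcal S_h$, then $\cA_h^*G=0$ almost surely, and $G=0$ by (iv). So $\cA_h\mathcal S_h$ is dense in $L^2(\cF_h;H)$. The set $\{J_h\xi:|\xi|\le1\}$ is compact in this space: if $\xi_n\to\xi$ weakly, then $J_h\xi_n\to J_h\xi$ almost surely, with domination. Finitely many $k$ therefore achieve the accuracy $\eps/2$ at the point $x$.

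By (i) and Lemma \ref{moments}, the operators $J_h$ and $\cA_h$ depend continuously on $x$ in mean square operator norm. The same $k$ thus achieve the accuracy $\eps$ near $x$, and we cover $\cK$ by finitely many such neighbourhoods.
\end{proof}

\begin{lemme}\label{ident}
Let $f_s\in\cG^1$, $s\le t$, be jointly measurable, with $(f_s)$ and $(\nabla f_s)$ moderate. Suppose that $Y_s=f_s(X_s)$ satisfies $dY_s=-g_s\,ds+Z_s\,dW_s$, where $\E[(\int_0^t|g|\,ds)^2+\int_0^t|Z|^2ds]<\infty$. Then $Z_s=\nabla f_s(X_s)\sigma$, $ds\otimes d\P$-a.e.
\end{lemme}

\begin{proof}
Let $\Delta W=W_s-W_{s-h}$. We compute $\E[Y_s\Delta W\,|\,\cF_{s-h}]$ from the equation, and also from (\ref{ibp}) and the Markov property. This gives
$$\E\Big[\int_{s-h}^sZ_r\,dr-\Delta W\int_{s-h}^sg_r\,dr\,\Big|\,\cF_{s-h}\Big]=\E\Big[\int_{s-h}^s\nabla f_s(X_s)J_{r,s}\sigma\,dr\,\Big|\,\cF_{s-h}\Big].$$
Divide by $h$ and let $h\to0$. Since $W$ is continuous and $\cF_{s-}=\cF_s$, the two sides converge in $L^1(ds\otimes d\P)$ to $Z_s$ and $\nabla f_s(X_s)\sigma$.
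\end{proof}

\section{The forward-backward system: gradient estimates}

\begin{hyp}\label{A3}
$F$ is of class $\cG^1$ on $H\times\R\times\R^d$, and there are $K\ge1$ and $\lambda\ge0$ such that
\begin{enumerate}
\item $|F(x,0,0)|\le K$;
\item $|\nabla_xF(x,y,z)|\le K(1+|z|^2)$;
\item $|\nabla_zF(x,y,z)|\le K(1+|z|)$;
\item $-K(1+|z|^2)\le\nabla_yF(x,y,z)\le-\lambda$.
\end{enumerate}
\end{hyp}

Given $t\ge0$ and $x\in H$, we write $\Theta=(X,Y,Z)$ and consider
\begin{equation}\label{finite}
Y_s=\int_s^tF(\Theta_r)\,dr-\int_s^tZ_r\,dW_r,\qquad 0\le s\le t.
\end{equation}
We set $\beta_s=\nabla_zF(\Theta_s)$ and $e_s=\exp\int_0^s\nabla_yF(\Theta_r)\,dr\le1$. The probability with drift $\beta$ is denoted by $\Q^{t,x}$.

\begin{lemme}\label{finiteh}
Under Assumption \ref{A3}, equation (\ref{finite}) has a unique solution with $Y$ bounded. The function $u(t,x)=Y_0$ satisfies, for $t\le t'$,
\begin{equation}\label{time}
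|u(t,x)|\le K(t\wedge\lambda^{-1}),\qquad|u(t',x)-u(t,x)|\le Ke^{-\lambda t}\big((t'-t)\wedge\lambda^{-1}\big).
\end{equation}
Moreover $u(t,\cdot)\in\cG^1$, the family $(\nabla u(t,\cdot))_{t\le T}$ is moderate for each $T$, and
$$Y_s=u(t-s,X_s),\qquad Z_s=\nabla u(t-s,X_s)\sigma.$$
For every stopping time $\tau\le t$ and every $\xi\in H$,
\begin{equation}\label{rep}
\nabla u(t,x)\xi=\E^{\Q^{t,x}}\Big[e_\tau\nabla u(t-\tau,X_\tau)J_\tau\xi+\int_0^\tau e_s\nabla_xF(\Theta_s)J_s\xi\,ds\Big].
\end{equation}
\end{lemme}

\begin{proof}
A bounded solution exists, because $|F|\le C(1+|y|+|z|^2)$. Take two bounded solutions $\Theta,\Theta'$ on $[0,t]$, with arbitrary terminal values and initial points $x,x'$. Let $\bar\gamma_s,\bar a_s,\bar\beta_s$ be the means of $\nabla_xF,\nabla_yF,\nabla_zF$ on the segment $[\Theta_s,\Theta_s']$, and let $\bar e_s=\exp\int_0^s\bar a\,dr\le e^{-\lambda s}$. By Girsanov's theorem,
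\begin{equation}\label{lin}
Y_0'-Y_0=\E\Big[\Gamma_\tau(\bar\beta)\Big(\bar e_\tau(Y_\tau'-Y_\tau)+\int_0^\tau\bar e_s\bar\gamma_s(X_s'-X_s)\,ds\Big)\Big],
\end{equation}
and the conditional version holds at any initial time. For $x=x'$ we get uniqueness and
\begin{equation}\label{contr}
|Y_0'-Y_0|\le e^{-\lambda t}\|Y_t'-Y_t\|_\infty.
\end{equation}
For zero terminal value, the same linearization between $\Theta_s$ and $(X_s,0,0)$ gives $|Y_s|\le K((t-s)\wedge\lambda^{-1})$. Together with (\ref{contr}), this proves (\ref{time}).

We keep zero terminal values. The BMO norms are bounded uniformly in $x,x'$ and $t\le T$. Hence $\Gamma_\tau(\bar\beta)$ is bounded in some $L^p$, $p>1$, and $\int|\bar\gamma|\,ds$ is bounded in every $L^q$. By (\ref{lin}) with $\tau=t$ and Lemma \ref{moments}, the local Lipschitz constant of $u(t,\cdot)$ is moderate, uniformly for $t\le T$. Uniqueness and the flow property then give $Y_s=u(t-s,X_s)$.

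Let $x'\to x$. Then $\sup_s|Y_s'-Y_s|\to0$ boundedly, and It\^o's formula for $|Y'-Y|^2$ shows that $Z'\to Z$ in $L^2(ds\otimes d\P)$. By the growth conditions and Vitali's theorem,
$$\int_0^t\big(|\bar\beta-\beta|^2+|\bar a-\nabla_yF(\Theta)|+|\bar\gamma\,\xi'-\nabla_xF(\Theta)J\xi|\big)\,ds\to0$$
in probability, whenever $\xi'_s\to J_s\xi$ uniformly in $s$. We take $x'=x+\eps\xi$, divide (\ref{lin}) by $\eps$, and pass to the limit by uniform integrability. For $\tau=t$ this gives the G\^ateaux derivative and (\ref{rep}). The same convergences show that it is continuous in $(x,\xi)$. We can then pass to the limit for a general $\tau$. Finally, Lemma \ref{ident} identifies $Z$.
\end{proof}

The bounds on $\nabla u$ given by this lemma deteriorate as $t$ grows. The main result of this section removes that dependence.

\begin{thm}\label{gradient}
Let Assumption \ref{A3} hold, and let $I$ be an interval containing the range of $u$. Suppose that there are $\psi\in C^2(I)$ and $K_1\ge1$ such that, on $H\times I\times\R^d$,
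\begin{equation}\label{psi}
|F(x,y,0)|+|\psi'(y)|\le K_1,\qquad\frac12\psi''(y)|z|^2+\psi'(y)\,(z\cdot\nabla_zF-F)\le K_1-\frac{|z|^2}{K_1}.
\end{equation}
For $\theta>0$ define
$$m(t)=\inf_{x\in H}\{\psi(u(t,x))+\theta|x|^2\},\qquad M(t,x)=\psi(u(t,x))+\theta|x|^2-m(t)\ge0.$$
Then, for all sufficiently small $\theta$,
$$|\nabla u(t,x)|\le Ce^{M(t,x)},\qquad t\ge0,\ x\in H.$$
The range of $\theta$ depends only on $K$, $K_1$ and (\ref{sde}), and $C$ depends only on these data and on $\theta$.
\end{thm}

\begin{proof}
{\bf Step 1: a weight.} Fix $(t,x)$ and write $\Q=\Q^{t,x}$, $M_s=M(t-s,X_s)$ and
$$\cE_s=\int_0^s\big(1+|Z_r|^2+\theta U(X_r)\big)\,dr.$$
Under $\Q$ we have $dY=(Z\cdot\beta-F(\Theta))\,ds+Z\,d\widetilde W$. By (\ref{psi}), the drift of $\psi(Y)$ is at most $K_1-|Z|^2/K_1$. By Assumption \ref{A1}(ii), the drift of $|X|^2$ is at most
$$C-U(X)+2\langle X,\sigma\beta\rangle\le C(1+|Z|^2)-U(X)/2.$$
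By (\ref{time}), $m$ and $M(\cdot,x)$ are Lipschitz, with constant $2KK_1$. Hence, for small $\theta\le1$, there is a $\Q$-local martingale $N$ such that
\begin{equation}\label{drift}
dM_s\le C\,ds-c\,d\cE_s+dN_s,\qquad d\langle N\rangle_s\le C\,d\cE_s,
\end{equation}
with $c,C$ independent of $\theta$.

Fix $\eta\le\min(1,c/(2C),\theta_*/4)$ and put $\rho=c\eta$, $w=e^{\eta M}$ and $w_s=e^{\eta M_s}$. Then
$$2\eta M_s+\rho\cE_s\le2\eta M_0+2\eta Cs+2\eta N_s-2\eta^2\langle N\rangle_s.$$
From now on constants may depend on $\theta$. With $\Pi_s=w_se^{\rho\cE_s/4}$, we obtain
\begin{equation}\label{weight}
\E^\Q\big[\Pi_s^2e^{\rho\cE_s/2}\big]=\E^\Q\big[w_s^2e^{\rho\cE_s}\big]\le Cw(t,x)^2,\qquad s\le2\wedge t.
\end{equation}
By Assumption \ref{A1}(iii), $(1+\cE_s)|J_r|\le Ce^{\rho\cE_s/4}$ for $r\le s\le2$. Since $w_s\ge1$, the integral term in (\ref{rep}), for $\tau=s\le2\wedge t$, contributes at most $Cw(t,x)|\xi|$. In particular $|\nabla u(t,x)|\le Cw(t,x)$ for $t\le2$.

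Fix $T\ge2$ and let
$$L=\sup_{t\le T,\ x\in H}\frac{|\nabla u(t,x)|}{w(t,x)}.$$
This is finite by Lemma \ref{finiteh}, because $M(t,x)\ge\theta|x|^2-C_T$. We have to bound $L$ independently of $T$.

\smallskip
{\bf Step 2: quiet points.} Let $\eps,h\in(0,1]$. We say that $(t,x)$, with $1\le t\le T$, is \emph{quiet} if the event $G=\{\int_0^h(1+|Z_s|^2)\,ds\le\eps\}$ satisfies $\Q^{t,x}(G^c)\le\eps$. We claim that, if $(t,x)$ is quiet and $x$ lies in a compact set $\cK$, then
\begin{equation}\label{quiet}
|\nabla u(t,x)|\le\big(C_{\cK,h,\eps}+C_\cK\,\eps^{1/4}L\big)\,w(t,x).
\end{equation}

Let $\tau$ be the minimum of $h$ and of the time at which $\int_0^s(1+|Z|^2)\,dr$ reaches $\eps$. Then $G=\{\tau=h\}\in\cF_\tau$ and $\int_0^\tau|\beta|^2ds\le C\eps$. Therefore $\E^\Q|\Gamma_\tau(\beta)^{-1}-1|^2\le C\eps$, which implies $\P(G^c)\le C\sqrt\eps$. Since $\Gamma_h=\Gamma_\tau$ on $G$, we get, on $\cF_h$,
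\begin{equation}\label{tv}
\|\P-\Q\|_{TV}\le C\sqrt\eps.
\end{equation}
Moreover $|Z\cdot\beta-F(\Theta)|\le C(1+|Z|^2)$, so $\E^\Q|Y_\tau-Y_0|\le C\sqrt\eps$. On $G$ we also have $1-e_h\le K\eps$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put $\chi_h=\chi(Y_h-Y_0)$. The preceding bounds give
\begin{equation}\label{cut}
\E^\Q|e_h-\chi_h|^2\le C\sqrt\eps.
\end{equation}

Let $|\xi|\le1$ and $D=\nabla u(t-h,X_h)J_h\xi$. By (\ref{weight}), $\E^\Q D^2\le CL^2w(t,x)^2$. The cut-off provides a similar bound under $\P$. Indeed, where $\chi_h\ne0$ we have $M_h\le M_0+C+\theta|X_h|^2$, so that
\begin{equation}\label{underP}
\chi_h|\nabla u(t-h,X_h)|\le CL\,w(t,x)\,e^{\eta\theta|X_h|^2}.
\end{equation}
By Lemma \ref{moments}, $\E(\chi_hD)^2\le C_\cK L^2w(t,x)^2$. Using (\ref{cut}), then (\ref{tv}), and the Cauchy--Schwarz inequality each time, we find
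$$\big|\E^\Q[e_hD]-\E[\chi_hD]\big|\le C_\cK\,\eps^{1/4}L\,w(t,x).$$

Now $\chi_hD=\nabla f(X_h)J_h\xi$, where $f=\phi(u(t-h,\cdot)-u(t,x))$ and $\phi(y)=\int_0^y\chi$. Since $|f|\le2$, Lemma \ref{smoothing} and (\ref{underP}) give
$$|\E[\chi_hD]|\le C_{\cK,h,\eps}+C_\cK\,\eps L\,w(t,x).$$
The claim follows from (\ref{rep}) with $\tau=h$.

\smallskip
{\bf Step 3: averaging in time.} Let $2\le t\le T$ and $x\in H$. We average (\ref{rep}) over $\tau=s\in[0,1]$:
\begin{equation}\label{average}
|\nabla u(t,x)|\le Cw(t,x)+\int_0^1\E^\Q\big[|\nabla u(t-s,X_s)|\,|J_s|\big]\,ds.
\end{equation}
The integrand is at most $CL\Pi_s$. Given $R\ge1$, consider the following subsets of $[0,1]\times\Omega$:
\begin{gather*}
S_1=\{\cE_s>R\},\qquad S_2=\{\cE_s\le R,\ \theta U(X_s)>R^2\},\\
S_3=\{\cE_s\le R,\ (t-s,X_s)\text{ is not quiet}\}.
\end{gather*}
By (\ref{weight}), $S_1$ contributes at most $CLe^{-\rho R/4}w(t,x)$ to (\ref{average}). On each path $\int_0^1\mathbf 1_{\{\cE_s\le R\}}\theta U(X_s)\,ds\le R$, so the measure of $S_2$ for $ds\otimes\Q$ is at most $1/R$.

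We turn to $S_3$. Conditionally on $\cF_s$, the future of $\Theta$ under $\Q$ has the law it has under $\Q^{t-s,X_s}$. On $S_3$, therefore, $\Q(\cE_{s+h}-\cE_s>\eps\,|\,\cF_s)>\eps$. Put $\bar\cE=\cE\wedge(R+1)$. If $\cE_s\le R$ and $\cE_{s+h}-\cE_s>\eps$, then $\bar\cE_{s+h}-\bar\cE_s\ge\eps$. Hence
$$(ds\otimes\Q)(S_3)\le\eps^{-2}\,\E^\Q\int_0^1(\bar\cE_{s+h}-\bar\cE_s)\,ds\le\eps^{-2}h(R+1).$$

On $S_2$ and $S_3$ we use the Cauchy--Schwarz inequality and (\ref{weight}). Outside the three sets we use (\ref{quiet}), with $\cK=\{\theta U\le R^2\}$. Altogether,
$$L\le C_{R,h,\eps}+CL\Big(e^{-\rho R/4}+R^{-1/2}+C_R\,\eps^{1/4}+\eps^{-1}\sqrt{h(R+1)}\Big).$$
We choose $R$, then $\eps$, then $h$, so that the last term is at most $L/2$. These choices do not depend on $T$. Since $w\le e^M$, the proof is complete.
\end{proof}

Once the gradients are bounded, they also converge.

\begin{lemme}\label{conv}
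Let $u_n$ correspond to generators satisfying Assumption \ref{A3} with the same $K$. Suppose that the family $(\nabla u_n(t,\cdot))_{n,t}$ is moderate. Let $t_n\ge1$ and $v:H\to\R$ be such that
$$u_n(t_n-s,x)-u_n(t_n-s,0)\to v(x)-v(0),\qquad x\in H,\ s\in[0,1].$$
Then $v\in\cG^1$, and $\nabla u_n(t_n,\cdot)\to\nabla v$ uniformly on compact sets.
\end{lemme}

\begin{proof}
Let $\cK$ be compact. We apply (\ref{rep}) with $\tau$ the minimum of $h$ and of the exit time from a ball containing $\cK$ in its interior. Up to $\tau$, the process $Z$ and the derivatives of the generator are bounded uniformly in $n$. Thus $\E|\Gamma_\tau(\beta)e_\tau-1|^2\le Ch$. By continuity of the flow, $\sup_{x\in\cK}\P(\tau<h)\to0$ as $h\to0$. Setting $f_n=u_n(t_n-h,\cdot)-u_n(t_n-h,0)$, we deduce that
$$\nabla u_n(t_n,x)\xi-\E[\nabla f_n(X_h)J_h\xi]\to0\qquad\text{as }h\to0,$$
uniformly in $n$, $x\in\cK$ and $|\xi|\le1$.

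Fix $h$. By Lemma \ref{smoothing}, the last expectation is within $C_\cK\eps$ of $\E[f_n(X_h)\delta(k)]$, where $k$ ranges over a finite set and does not depend on $n$. The $f_n$ are moderate and equi-Lipschitz on balls, so they converge uniformly on compact sets. Hence $f_n(X_h^x)$ converges in $L^2$, uniformly in $x\in\cK$. It follows that $\nabla u_n(t_n,\cdot)$ is uniformly Cauchy on $\cK$, which proves the lemma.
\end{proof}

\section{Mild solution of the elliptic PDE}

Let $P_tf(x)=\E f(X_t^x)$ for moderate $f$.

\begin{df}
A function $v\in\cC$ is a \emph{mild solution} of (\ref{pde}) if, for all $t\ge0$,
\begin{equation}\label{mild}
v=P_tv+\int_0^tP_s\big[F(\cdot,v,\nabla v\,\sigma)\big]\,ds.
\end{equation}
A mild solution $(v,\Lambda)\in\cC\times\R$ of (\ref{epde}) is defined in the same way, with the generator $F(x,z)-\Lambda$.
\end{df}

By the Markov property, (\ref{mild}) means that $v(X_t)+\int_0^tF(X_s,v(X_s),\nabla v(X_s)\sigma)\,ds$ is a martingale. By martingale representation and Lemma \ref{ident}, this holds if and only if
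\begin{equation}\label{YZ}
Y_t=v(X_t),\qquad Z_t=\nabla v(X_t)\sigma
\end{equation}
solves (\ref{bsde}) for every $x$.

\begin{thm}\label{elliptic}
Let Assumptions \ref{A1} and \ref{A3} hold with $\lambda>0$. Then (\ref{pde}) has a unique bounded mild solution $v$, and (\ref{YZ}) is the unique solution of (\ref{bsde}) with $Y$ bounded. As $t\to\infty$, $u(t,\cdot)\to v$ uniformly and $\nabla u(t,\cdot)\to\nabla v$ uniformly on compact sets.
\end{thm}

\begin{proof}
By (\ref{time}), $u(t,\cdot)$ converges uniformly to a function $v$ and takes its values in $I=[-K/\lambda,K/\lambda]$. For $y\in I$ we have $|z\cdot\nabla_zF-F|\le C(1+|z|^2)$. Hence (\ref{psi}) holds with $\psi(y)=-e^{(2C+2)y}$ and $K_1$ large. As $\psi$ is bounded on $I$, we have $M(t,x)\le C+\theta|x|^2$. By Theorem \ref{gradient}, the family $(\nabla u(t,\cdot))_{t\ge0}$ is moderate.

Lemma \ref{conv} now shows that $v\in\cC$ and that the gradients converge. We take expectations on $[0,t]$ in (\ref{finite}), written with horizon $t+n$, and let $n\to\infty$. Dominated convergence gives (\ref{mild}).

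Two bounded solutions of (\ref{bsde}) coincide, by (\ref{contr}) and its conditional version. This also gives the uniqueness of $v$.
\end{proof}

\section{The ergodic equation}

\begin{hyp}\label{A4}
$F=F(x,z)$ satisfies Assumption \ref{A3} with $\lambda=0$, and one of the following conditions:
\begin{description}
\item[(Q)] $F$ is concave in $z$, and $F(x,z)\le K-|z|^2/K$;
\item[(L)] $|\nabla_zF(x,z)|\le K$ and $|\nabla_xF(x,z)|\le K(1+|z|)$.
\end{description}
\end{hyp}

Convex coercive generators reduce to (Q) by a change of sign. For $\lambda\in[0,1]$, let $u^\lambda$ be the function of Lemma \ref{finiteh} for the generator $F(x,z)-\lambda y$. For $\lambda>0$, let $v^\lambda$ be its limit, given by Theorem \ref{elliptic}. Note that $\lambda|u^\lambda|\le K$. Throughout this section Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold.

\begin{prop}\label{uniform}
For every $\theta>0$ there is $C_\theta$ such that, for all $\lambda\in[0,1]$, $t\ge0$ and $x\in H$,
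$$|u^\lambda(t,x)-u^\lambda(t,0)|\le\theta|x|^2+C_\theta,\qquad|\nabla u^\lambda(t,x)|\le C_\theta e^{\theta|x|^2}.$$
\end{prop}

We drop the index $\lambda$ in the proof. No constant depends on $\lambda$ or $t$.

\begin{proof}[Proof in case (Q)]
For $a\in(0,1)$, concavity gives
$$(1-a)\big(F(x,z)-z\cdot\nabla_zF(x,z)\big)\ge F(x,az)-aF(x,z)\ge(a/K-Ca^2)|z|^2-C.$$
Taking $a$ small, we obtain
\begin{equation}\label{lagr}
F-z\cdot\nabla_zF\ge c|z|^2-C.
\end{equation}
So Theorem \ref{gradient} applies with $\psi(y)=y$ and a constant $K_1$ independent of $\lambda$. Fix a small $\theta$. We must bound $u(t,x)-m(t)$ from above.

We first locate a near minimum. Choose $x$ with $M(t+1,x)\le1$. By (\ref{weight}),
$$\int_0^1\E^{\Q^{t+1,x}}\big[M(t+1-s,X_s)+U(X_s)\big]\,ds\le C.$$
Since $M$ is Lipschitz in time, there is a point $x^*$ in the compact set $\cK=\{U\le C\}$ with $M(t,x^*)\le C$. By Theorem \ref{gradient}, the function $e^{m(t)-u(t,\cdot)}$ is $C$-Lipschitz on the unit ball around $x^*$. Hence $u(t,\cdot)\le m(t)+C$ on a ball with centre $x^*$ and a fixed radius $2r$. Cover $\cK$ by finitely many open balls $O_j$ of radius $r$. For each $t$ and $\lambda$, we then have $u(t,\cdot)\le m(t)+C$ on one of the $O_j$.

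Next we propagate this bound. By (Q) and It\^o's formula, $\exp(-2Y_s/K-4s)$ is a $\P$-supermartingale. Using it with horizon $t+s$, together with (\ref{time}), we get for every Borel set $O$
\begin{equation}\label{harnack}
u(t,x)\le3Ks+\sup_Ou(t,\cdot)-\frac K2\log\P(X_s^x\in O).
\end{equation}
With $O=O_j$, Assumption \ref{A2} shows that $u(t,\cdot)\le m(t)+C_R$ on the ball $\{|x|\le R\}$, for every $R$. By Lemma \ref{moments}, there is a fixed $R$ such that $\P(|X_s^x|\le R)\ge1/2$ for $s=C\log(2+|x|)$. A second use of (\ref{harnack}) gives
$$-\theta|x|^2\le u(t,x)-m(t)\le C_\theta+C\log(2+|x|).$$
This implies the first bound, and also $M(t,x)\le2\theta|x|^2+C_\theta$. Theorem \ref{gradient} gives the second bound.
\end{proof}

\begin{proof}[Proof in case (L)]
Let $\mathcal Q$ be the set of probabilities whose drift is bounded by $K$. For $\alpha\in(0,1]$ put
$$[f]_\alpha=\sup_{x,y\in H}\frac{f(x)-f(y)}{2+\alpha|x|^2+\alpha|y|^2}.$$

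{\bf Step 1: the gradient is controlled by the oscillation.} Let $\theta\le\theta_*/4$ and $w(x)=e^{\theta|x|^2}$. Fix $T$, and let $L$ and $\cN$ be the suprema over $t\le T$ of $\sup_x|\nabla u(t,x)|/w(x)$ and of $[u(t,\cdot)]_1$. Both are finite. We claim that
\begin{equation}\label{LN}
L\le C_\theta(1+\cN).
\end{equation}

By Lemma \ref{moments}, inequality (\ref{weight}) holds with $w_s=w(X_s)$, $\cE_s=\int_0^sU(X_r)\,dr$ and $\rho=\theta$. We also have $|\nabla_xF(\Theta_s)|\le C(1+Lw_s)$. So the integral term in (\ref{rep}), for $\tau=s\le2$, contributes at most $Cs(1+L)w(x)|\xi|$. Fix $s_0\le1$ with $2Cs_0\le1/4$. Then $|\nabla u(t,x)|\le(1+L)w(x)/4$ for $t\le2s_0$.

Let $h\le s_0\le t$, and let $x$ lie in a compact set $\cK$. Here $\E|\Gamma_h(\beta)e_h-1|^2\le Ch$. We use (\ref{rep}), and Lemma \ref{smoothing} with $\eps=\sqrt h$ and $f=u(t-h,\cdot)-u(t-h,0)$. This gives
$$|\nabla u(t,x)|\le C_{\cK,h}\,\cN+C_\cK\sqrt h\,(1+L).$$
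For $t\ge2s_0$ and any $x$, we average (\ref{rep}) over $s\in[0,s_0]$. The sets $\{\cE_s>R\}$ and $\{\cE_s\le R,\ U(X_s)>R^2\}$ are treated like $S_1$ and $S_2$ above, and elsewhere we use the last bound. We obtain
$$L\le C_{R,h}\,\cN+(1+L)\Big(\frac14+Ce^{-\theta R/4}+CR^{-1/2}+C_R\sqrt h\Big).$$
Choosing $R$ and then $h$ proves (\ref{LN}).

\smallskip
{\bf Step 2: a contraction.} We adapt the proof of Harris' theorem in \cite{HM11}. By Lemma \ref{moments}, there is $C_0\ge1$ such that $\E^\Q|X_s^x|^2\le|x|^2/4+C_0$ for all large $s$ and all $\Q\in\mathcal Q$. Let $B_r$ be the open ball with centre $0$ and radius $r\le1$. We have $\P(E)^2\le e^{K^2S}\Q(E)$ for $E\in\cF_S$. Hence, by Assumption \ref{A2}, there are a large $S$ and $\alpha\in(0,1/2]$, depending on $r$, such that
$$\Q(X_S^x\in B_r)\ge p:=(C_0+1)\alpha\qquad\text{for }|x|^2\le8C_0+8,\ \Q\in\mathcal Q.$$
We claim that, for all $x,y$ and $\Q,\Q'\in\mathcal Q$, with $\Sigma=|x|^2+|y|^2$,
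\begin{equation}\label{harris}
\frac{\E^\Q f(X_S^x)-\E^{\Q'}f(X_S^y)}{2+\alpha\Sigma}\le(1-\alpha)[f]_\alpha+C_0\,\alpha\,\osc_{B_r}f.
\end{equation}

The numerator is always at most $[f]_\alpha(2+\alpha\Sigma/4+2\alpha C_0)$, and
$$(1-\alpha)(2+\alpha\Sigma)\ge2-2\alpha+\alpha\Sigma/2.$$
This proves (\ref{harris}) when $\Sigma\ge8C_0+8$. Otherwise we couple the two laws so that both variables lie in $B_r$ with probability at least $p$. The numerator is then at most
$$p\,\osc_{B_r}f+[f]_\alpha(2-2p+\alpha\Sigma/4+2\alpha C_0),$$
and (\ref{harris}) follows again.

\smallskip
{\bf Step 3: conclusion.} Linearizing between $Z$ and $0$, we find $\Q\in\mathcal Q$, depending on $t,s,x$, such that
\begin{equation}\label{linL}
|u(t+s,x)-\E^\Q u(t,X_s^x)|\le2Ks.
\end{equation}
Let $\cN_\alpha=\sup_{t\le T}[u(t,\cdot)]_\alpha\ge\cN$. By (\ref{LN}), $\osc_{B_r}u(t,\cdot)\le Cr(1+\cN_\alpha)$ for $t\le T$, with $C$ independent of $r$ and $\alpha$. Choose $r$ so that $C_0Cr\le1/2$. Then (\ref{harris}), (\ref{linL}) and (\ref{time}) give
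$$\cN_\alpha\le(1-\alpha/2)\cN_\alpha+2KS+1.$$
So $\cN$ is bounded independently of $T$, and (\ref{LN}) gives the bound on the gradient. Finally, by (\ref{time}), (\ref{linL}) and Lemma \ref{moments},
$$|u(t,x)-u(t,0)|\le3Ks+C(1+e^{-cs}|x|^2)$$
for every $s$. Taking $s$ large gives the first bound.
\end{proof}

We also need the closed loop dynamics attached to a solution of (\ref{epde}). The stopping argument below follows \cite{FHT06}.

\begin{lemme}\label{loop}
Let $(v,\Lambda)$ be a mild solution of (\ref{epde}), and put $\zeta=\nabla v\,\sigma$ and $\hat\beta=\nabla_zF(\cdot,\zeta)$. Then $\Gamma(\hat\beta(X^x))$ is a martingale. Under the probability $\widehat\Q^x$ with this drift, for all $t$ and all stopping times $\tau\le t$,
\begin{equation}\label{lyap}
\E^{\widehat\Q^x}|X_t|^2\le C(1+|x|^2),\qquad\E^{\widehat\Q^x}\Big[|X_\tau|^2+\int_0^\tau U(X_s)\,ds\Big]\le C(1+|x|^2+t).
\end{equation}
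The same bounds hold on $[0,t]$ under $\Q^{t,x}$, for $\lambda=0$.
\end{lemme}

\begin{proof}
In case (L) the drifts are bounded, and we use Assumption \ref{A1}(ii). In case (Q), let $G=v+\theta|x|^2+C$, where $\theta$ is small and $C$ is such that $G\ge\theta|x|^2/2$. Let $\tau_n$ be the exit time from the ball of radius $n$, and let $\Q_n$ have the bounded drift $\hat\beta(X_s)\mathbf 1_{s\le\tau_n}$. By (\ref{lagr}) and the computation leading to (\ref{drift}),
$$dG(X_s)\le(C-cU(X_s))\,ds+dN_s\qquad\text{up to }\tau_n,$$
where $N$ is a $\Q_n$-local martingale. Hence $\Q_n(\tau_n\le t)\le C(1+|x|^2+t)/n^2$. Since $\E\Gamma_t\ge\Q_n(\tau_n>t)\to1$, the process $\Gamma$ is a martingale.

The differential inequality then holds under $\widehat\Q^x$ at all times. As $G\le C(1+U)$, it gives (\ref{lyap}). For $\Q^{t,x}$ we argue in the same way with $M$ in place of $G$. Indeed, by Proposition \ref{uniform}, $\theta|x|^2/2-C\le M\le2\theta|x|^2+C$.
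\end{proof}

\begin{thm}\label{ergodic}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A4}, equation (\ref{epde}) has a mild solution $(v,\Lambda)$. The constant $\Lambda$ is unique, and $v$ is unique up to an additive constant. The processes (\ref{YZ}) solve the ergodic BSDE
$$Y_t=Y_T+\int_t^T\big(F(X_s,Z_s)-\Lambda\big)\,ds-\int_t^TZ_s\,dW_s,\qquad0\le t\le T<\infty.$$
Moreover there is a constant $\ell$ such that, uniformly on compact sets,
\begin{gather*}
u^0(t,\cdot)-\Lambda t\to v+\ell,\qquad\nabla u^0(t,\cdot)\to\nabla v\qquad(t\to\infty),\\
\lambda v^\lambda\to\Lambda,\qquad v^\lambda-v^\lambda(0)\to v-v(0),\qquad\nabla v^\lambda\to\nabla v\qquad(\lambda\to0).
\end{gather*}
\end{thm}

\begin{proof}
{\bf Existence.} The functions $v^\lambda$ inherit the bounds of Proposition \ref{uniform}. Since $H$ is separable, any sequence $\lambda_n\to0$ has a subsequence along which $\lambda_nv^{\lambda_n}(0)\to\Lambda$ and $v^{\lambda_n}-v^{\lambda_n}(0)\to v$ pointwise, for some $\Lambda$ and $v$.

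Given a compact set $\cK$, Theorem \ref{elliptic} provides $t_n\ge1$ such that, for $t\ge t_n-1$, the function $u^{\lambda_n}(t,\cdot)$ is within $1/n$ of $v^{\lambda_n}$ on $H$, and their gradients are within $1/n$ on $\cK$. By Lemma \ref{conv}, $v\in\cC$ and $\nabla v^{\lambda_n}\to\nabla v$ uniformly on $\cK$. Dominated convergence in (\ref{mild}) shows that $(v,\Lambda)$ is a mild solution.

\smallskip
{\bf Large time behaviour.} Let $(v,\Lambda)$ be any mild solution, and put $\Delta(t,x)=u^0(t,x)-\Lambda t-v(x)$. This function is Lipschitz in $(t,x)$ on $[0,\infty)\times B$, for every ball $B$. We show that $\Delta(t,\cdot)$ converges pointwise to a constant. With $(Y,Z)$ the solution of (\ref{finite}),
\begin{equation}\label{Delta}
d\Delta(t-s,X_s)=\big(F(X_s,\zeta(X_s))-F(X_s,Z_s)\big)\,ds+(Z_s-\zeta(X_s))\,dW_s.
\end{equation}

\emph{Case (L).} By linearization, $\Delta(t+s,x)=\E^\Q\Delta(t,X_s^x)$ for some $\Q\in\mathcal Q$. Given $r\le1$, inequality (\ref{harris}) yields
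$$[\Delta(t+S,\cdot)]_\alpha\le(1-\alpha)[\Delta(t,\cdot)]_\alpha+C\alpha r,$$
with $C$ independent of $r$. Hence $\limsup_t[\Delta(t,\cdot)]_1\le Cr$, and so $[\Delta(t,\cdot)]_1\to0$. By Lemma \ref{moments}, we also have $|\Delta(t+s,0)-\Delta(t,0)|\le C[\Delta(t,\cdot)]_1$ for all $s$. This proves the convergence.

\emph{Case (Q).} By concavity and (\ref{Delta}), $\Delta(t-s,X_s)$ is a local submartingale under $\widehat\Q^x$ and a local supermartingale under $\Q^{t,x}$. It is of class (D) under both, by (\ref{lyap}) and because $v$ is subquadratic. Therefore
$$-\E^{\Q^{t,x}}v(X_t)\le\Delta(t,x)\le-\E^{\widehat\Q^x}v(X_t),$$
and (\ref{lyap}) gives $|\Delta(t,x)|\le C(1+|x|^2)$. We also obtain $\Delta(t+s,\cdot)\le\widehat P_s\Delta(t,\cdot)$, where $\widehat P_sf(x)=\E^{\widehat\Q^x}f(X_s)$.

The semigroup $\widehat P$ is Feller. Indeed, the densities $\Gamma_s(\hat\beta(X^x))$ have mean one and are continuous in $x$ in probability, hence in $L^1$. By (\ref{lyap}) and the Krylov--Bogoliubov theorem, $\widehat P$ has an invariant probability $\pi$ with $\int U\,d\pi<\infty$. Let $\varphi(y)=\log(1+e^y)$, which is increasing and strictly convex. By Jensen's inequality, $\int\varphi(\Delta(t,\cdot))\,d\pi$ decreases to a limit $a$.

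Any sequence $t_n\to\infty$ has a subsequence along which $\Delta(t_n+t,x)$ converges, for all $(t,x)\in\R\times H$, to a continuous function $\bar\Delta(t,x)$. In the limit,
$$\varphi(\bar\Delta(s,\cdot))\le\varphi\big(\widehat P_s\bar\Delta(0,\cdot)\big)\le\widehat P_s\varphi(\bar\Delta(0,\cdot)),$$
and both extreme terms have $\pi$-integral $a$. So Jensen's inequality is an equality $\pi$-a.e. Thus there is a point $x$ such that, for all integers $s$, the function $\bar\Delta(0,\cdot)$ is almost surely constant under $\widehat P_s(x,\cdot)$. These measures are equivalent to the laws of $X_s^x$ under $\P$. By Assumption \ref{A2}, they charge any two nonempty open sets when $s$ is large. Hence the continuous function $\bar\Delta(0,\cdot)$ is constant. It equals $\varphi^{-1}(a)$, whatever the subsequence, and the convergence follows.

\smallskip
{\bf Uniqueness.} We have shown that every mild solution satisfies $u^0(t,\cdot)-\Lambda t\to v+\ell$ for some constant $\ell$. This determines $\Lambda$, and $v$ up to a constant. It follows that the whole family $v^\lambda-v^\lambda(0)$ converges. The convergences are uniform on compact sets by equicontinuity, and that of $\nabla u^0$ follows from Lemma \ref{conv}.
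\end{proof}

\section{Application to optimal control}

We consider the state equation and the cost
\begin{gather}
dX_t=\big(AX_t+b(X_t)+\sigma r(X_t,a_t)\big)\,dt+\sigma\,d\widetilde W_t,\qquad X_0=x,\label{state}\\
\mathcal J(x,a)=\limsup_{t\to\infty}\frac1t\,\E^a\int_0^tg(X_s,a_s)\,ds.\notag
\end{gather}
The control takes its values in a closed subset $\mathcal U$ of a separable Banach space.

\begin{hyp}\label{A5}
The maps $r:H\times\mathcal U\to\R^d$ and $g:H\times\mathcal U\to\R$ are Borel, with $|r(x,a)|\le C(1+|a|)$ and $g(x,a)\ge c|a|^2-C$. The Hamiltonian
$$F(x,z)=\inf_{a\in\mathcal U}\{g(x,a)+z\cdot r(x,a)\}$$
satisfies Assumption \ref{A4}, and the infimum is attained at a Borel function $\gamma(x,z)$.
\end{hyp}

For instance, take $r(x,a)=a$ and $g(x,a)=f(x)+l(a)$, with $f\in\cG^1$ bounded together with its gradient. Condition (Q) holds if $\mathcal U=\R^d$ and $cI\le\nabla^2l\le CI$. Condition (L) holds if $\mathcal U$ is a closed ball and $l(a)=|a|^2$.

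We use the weak formulation. Let $X$ solve (\ref{sde}). A progressive process $a$ in $\mathcal U$ is \emph{admissible} if $\int_0^t|a_s|^2ds<\infty$ almost surely for all $t$, and $\Gamma(r(X,a))$ is a martingale. Under the probability with drift $r(X,a)$, whose expectation is $\E^a$, the process $X$ solves (\ref{state}).

\begin{thm}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A5} hold, and let $(v,\Lambda)$ be given by Theorem \ref{ergodic}. For every $x$ and every admissible $a$, we have $\mathcal J(x,a)\ge\Lambda$. The feedback
$$\hat a_t=\gamma(X_t,\nabla v(X_t)\sigma)$$
is admissible, and $\mathcal J(x,\hat a)=\Lambda$.
\end{thm}

\begin{proof}
{\bf The fundamental relation.} We may assume that $\mathcal J(x,a)<\infty$. Then $\E^a\int_0^t|a_s|^2ds\le C(1+t)$. By Assumption \ref{A1}(ii), $\E^a|X_\tau|^2\le C(1+t)$ for all stopping times $\tau\le t$. Since $v\in\cC$, the process $v(X)$ is of class (D) on bounded intervals, and $\E^a|v(X_t)|=o(t)$.

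Let $Z=\nabla v(X)\sigma$. Writing the ergodic BSDE in terms of $\widetilde W$ and localizing, we obtain
\begin{multline*}
\E^a\int_0^tg(X_s,a_s)\,ds=\Lambda t+v(x)-\E^av(X_t)\\
+\E^a\int_0^t\big[g(X_s,a_s)+Z_s\cdot r(X_s,a_s)-F(X_s,Z_s)\big]\,ds.
\end{multline*}
The bracket is nonnegative, so $\mathcal J(x,a)\ge\Lambda$.

\smallskip
{\bf The closed loop equation.} The affine function $z'\mapsto g(x,\gamma(x,z))+z'\cdot r(x,\gamma(x,z))$ touches $F(x,\cdot)$ from above at $z$. Hence $r(x,\gamma(x,z))=\nabla_zF(x,z)$ and $g(x,\gamma(x,z))\le C(1+|z|^2)$. The second bound gives $|\hat a|\le C(1+|Z|)$. By Lemma \ref{loop}, $\hat a$ is admissible, and the corresponding probability is $\widehat\Q^x$.

By (\ref{lyap}), the fundamental relation holds for $\hat a$, and $\E^{\hat a}|v(X_t)|$ is bounded in $t$. The bracket vanishes, so $\mathcal J(x,\hat a)=\Lambda$.
\end{proof}

By Proposition \ref{NSprop}, this theorem and Theorems \ref{elliptic} and \ref{ergodic} apply to the Navier--Stokes system (\ref{NS}) with four forced modes, for every viscosity $\nu>0$.

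\end{document}
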